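\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Iu}{I^{\mathrm{u}}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tdim}{tdim}

\newtheorem{theorem}{Theorem}[section]
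\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Fields of traces and noetherian Hecke rings of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$. We determine all compact open subgroups $K$ for which the Hecke ring $\Z[K\bs G/K]$ is noetherian. They are those containing the root subgroups of an Iwahori subgroup, and for them the ring is finite over a finitely generated center. This answers a question of Vign\'eras. Together with the theorem of Dat, Helm, Kurinczuk and Moss, it decides whether $R[K\bs G/K]$ is noetherian for every $G$, $K$ and noetherian ring $R$.

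The proof compares the traces of a simple module with the parameter of an induced representation in which it occurs. For every other $K$, the generic principal series in characteristic $p$ has a constituent whose traces depend on too few variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Finiteness theorems for Hecke algebras}

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $G=\bG(F)$ for a connected reductive $F$-group $\bG$. To a compact open subgroup $K\leq G$ and a commutative ring $R$ one attaches the Hecke algebra
$$\cH_R(G,K)=R[K\bs G/K].$$
It is obtained by base change from the \emph{Hecke ring} $\cH_\Z(G,K)$. We say that it \emph{satisfies the finiteness theorem} if it is a finite module over its center and the center is a finitely generated $R$-algebra.

Bernstein proved the finiteness theorem for $R=\C$ \cite{Ber84}. In the introduction of \cite{Dat09a}, Dat put forward the expectation that $\cH_R(G,K)$ is noetherian whenever $R$ is, and he proved it for many groups when $p\in R^\times$. Dat, Helm, Kurinczuk and Moss then treated all $G$ and $K$. They obtained the finiteness theorem over noetherian $\Z_\ell$-algebras for $\ell\neq p$, and the noetherian property over noetherian $\Z[1/p]$-algebras \cite[Theorem 1.1, Corollary 1.4]{DHKM24}.

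When $p$ is not inverted, the known results concern particular subgroups. Vign\'eras proved the finiteness theorem over $\Z$ for Iwahori and pro-$p$ Iwahori subgroups \cite{Vig05,Vig14}, a fact which underlies the theory of supersingular modules. Special parahoric subgroups are covered by the Satake isomorphism of \cite{Her11,HV15}. Vign\'eras asks in \cite[\S 8]{Vig22} whether the finiteness theorem holds for every Hecke ring. The center of the category of smooth representations in characteristic $p$ is known to be small \cite{AS21,Dot21}, but the pro-$p$ Iwahori case shows that this does not decide the question.

\subsection{Large subgroups}

We show that the answer is negative, and we find exactly the subgroups for which the theorem holds. Fix a maximal split torus $S$ and an alcove $C$ in its apartment, with pointwise stabilizer $G_C$. Let $\Iu$ be the closed subgroup generated by the intersections of $G_C$ with the root subgroups of $S$.

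\begin{definition}
A compact open subgroup of $G$ is \emph{large} if it contains a conjugate of $\Iu$.
\end{definition}

A pro-$p$ Iwahori subgroup is large. If $\bG$ is split, semisimple and simply connected, then $\Iu$ is itself a pro-$p$ Iwahori subgroup. Our main result is the following. It makes no assumption on $\bG$, on $p$ or on the characteristic of $F$.

\begin{restatable}{theorem}{mainthm}\label{main}
Let $R$ be a noetherian commutative ring in which $p$ is not a unit, for instance $\Z$, $\Z_p$ or $\overline{\F}_p$. For a compact open subgroup $K\leq G$, the following are equivalent.
\begin{enumerate}
\item $\cH_R(G,K)$ satisfies the finiteness theorem.
\item $\cH_R(G,K)$ is left noetherian, or equivalently right noetherian.
\item $K$ is large.
\end{enumerate}
\end{restatable}

The remaining coefficient rings are those of \cite[Corollary 1.4]{DHKM24}, so the noetherian problem now has a complete answer.

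\begin{corollary}
Let $R$ be any noetherian commutative ring. Then $\cH_R(G,K)$ is noetherian if and only if $p\in R^\times$ or $K$ is large.
\end{corollary}

\subsection{Fields of traces}

We phrase our argument in terms of traces, as in Psaromiligkos's construction of the Lafforgue variety \cite{Psa22}. For an algebra that is finite over a finitely generated center, he parametrizes the simple modules by their traces (by determinants in positive characteristic) and proves that the resulting variety is finite over the spectrum of the center. Thus the traces of a simple module depend on exactly as many parameters as its central character. For a Hecke algebra, this suggests that a constituent of the generic unramified principal series should have traces depending on $r=\dim S$ parameters.

A statement of this kind serves as a test for the finiteness theorem. The results of \cite{Psa22} cannot be quoted for this purpose, since their hypothesis is the property being tested. Instead, we use the trace form to prove the predicted dimension for suitable constituents, assuming only that $\cH_{\F_p}(G,K)$ is noetherian (Proposition \ref{lower}).

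In the opposite direction, suppose that $K$ is not large. We find a vector of the generic principal series which is killed modulo $p$ by every double coset far from the walls of the Weyl chambers. The module that it generates has traces depending on at most $r-1$ parameters (Proposition \ref{upper}). In geometric terms, the trace map contracts a family of constituents that it would have to map with finite fibers.

\subsection{Congruence subgroups}

The criterion is easy to check for the subgroups met in practice. Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer.

\begin{restatable}{corollary}{congr}\label{congruence}
Let $R$ be a noetherian commutative ring in which $p$ is not a unit.
\begin{enumerate}
\item If $K$ lies in the pro-$p$ radical of a parahoric subgroup which is not an Iwahori subgroup, then $\cH_R(G,K)$ is not noetherian. Unless $G$ is compact modulo its center, this applies to all sufficiently small $K$.
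\item If $\bG$ is split and is not a torus, and $K$ is the kernel of $\bG(\cO)\to\bG(\cO/\varpi^n)$ with $n\geq1$, then $\cH_R(G,K)$ is not a finite module over its center.
\item For an open subgroup $K\leq\GL_d(\cO)$, the algebra $\cH_R(\GL_d(F),K)$ is noetherian if and only if the index of $K\cap\SL_d(\cO)$ in $\SL_d(\cO)$ is prime to $p$.
\end{enumerate}
\end{restatable}

We also show that a Hecke ring need not be finitely generated as a ring (Example \ref{nonfg}).

\subsection{Outline}

Section 2 fixes notation and collects the facts that we use from Bruhat--Tits theory and from the theory of the Bernstein center.

In Section 3 we prove the finiteness theorem over $\Z$ for large subgroups. For pro-$p$ Iwahori subgroups this is the theorem of Vign\'eras, and our argument gives a proof of it that needs no presentation of the Hecke ring.

Section 4 contains the main argument. We prove the lower and upper bounds for fields of traces described above.

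In Section 5 we convert these bounds into a statement about $K$, and deduce Theorem \ref{main} and Corollary \ref{congruence}.

\section{Hecke rings}

\subsection{Conventions}

We regard $\cH_R(G,K)$ as the set of compactly supported $K$-biinvariant functions $G\to R$, with product
$$(hh')(g)=\sum_{y\in G/K}h(y)h'(y^{-1}g).$$
The characteristic function of $KgK$ is denoted by $T_g$. If $\pi$ is a smooth representation of $G$ over $R$, then $\pi^K$ is a left module by the rule $hv=\sum_{y\in G/K}h(y)\,yv$. Inversion in $G$ defines an anti-automorphism of $\cH_R(G,K)$, so this algebra is left noetherian if and only if it is right noetherian.

Let $M$ and $N$ be the centralizer and the normalizer of $S$ in $G$, and put $W=N/M$. Let $M^0$ be the maximal compact subgroup of $M$, so that $M/M^0$ is a lattice of rank $r=\dim S$. The group
$$\Lambda=\{\mu(\varpi)\mid \mu\in X_*(S)\}$$
is central in $M$, stable under $W$, and embeds in $M/M^0$ with finite index. We write $\Phi$ for the set of roots of $S$, and $m_\beta$ for the dimension of the root space of $\beta\in\Phi$.

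Let $\cV$ be the set of unipotent radicals of minimal parabolic subgroups of $G$. Each member of $\cV$ is an increasing union of open pro-$p$ subgroups. Let $\cU\subseteq\cV$ be the finite set of those normalized by $M$. We fix $U\in\cU$, call its roots positive, and put $P=MU$.

\subsection{Bruhat--Tits theory}

Let $\cB$ be the extended building of $G$ and $\cA$ the apartment of $S$, an affine space of dimension $r$. Alcoves are taken to be open. For $V\in\cU$ we put $V_C=V\cap G_C$, so that $\Iu$ is topologically generated by the groups $V_C$.

The following facts are standard. See \cite[\S\S 6--7]{BT72}, \cite[\S\S 4.6, 5.1, 5.2]{BT84}, \cite[\S\S 1--3]{Tit79} and \cite{MP96}, or the book \cite{KP23}.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The metric space $(\cB,d)$ has unique geodesics. The group $G$ acts by isometries, with compact open stabilizers $G_x$, and every compact subgroup fixes a point. The group $N$ preserves $\cA$, and $M/M^0$ acts on $\cA$ as a lattice of translations.

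\item\label{B2} Let $V\in\cU$. For $x\in C$ we have $V\cap G_x=V_C$. If $x\in\cA$ and $\xi$ is a vector on which all roots of $V$ are positive, then each element of $V$ fixes $x+t\xi$ for $t\gg0$.

\item\label{B3} The group $\Iu$ is pro-$p$, and its fixed locus in $\cA$ is $\overline C$. We have
$$G_C=\Iu M^0,\qquad \cB=\Iu\cA,\qquad G=\Iu N\Iu=\Iu NP.$$
In particular, every member of $\cV$ is $\Iu$-conjugate to a member of $\cU$, and $G=G_xNG_x$ for $x\in\overline C$.

\item\label{B4} The Moy--Prasad groups $G_{x,s}$, for $s>0$, form a basis of neighborhoods of $1$ and satisfy $gG_{x,s}g^{-1}=G_{gx,s}$. Let $x,y\in\cA$, and let $V,\overline V\in\cU$ be opposite. Then
$$G_{y,s}=(V\cap G_{y,s})\,M_s\,(\overline V\cap G_{y,s}),$$
where $M_s\leq M$ is independent of $y$. If $\beta(y-x)\geq0$ for all roots $\beta$ of $V$, then $\overline V\cap G_{y,s}\subseteq G_{x,s}$. Any given compact subset of $V$ lies in $G_{y,s}$ once all these numbers $\beta(y-x)$ are large enough.

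\item\label{B5} Let $x\in\overline C$. The parahoric subgroup $G_x^0$ and its pro-$p$ radical $G_x^+$ are normal in $G_x$. We have $\Iu\subseteq G_x^0$ and $G_x^+\subseteq G_C$, and $G_x^+$ fixes a neighborhood of $x$. The quotient $\Gamma_x=G_x^0/G_x^+$ is the group of rational points of a connected reductive group over the residue field. Its parabolic subgroups correspond $G_x$-equivariantly to the facets having $x$ in their closure, and $\Gamma_x$ itself corresponds to the facet of $x$. For $V\in\cV$ we have $V\cap G_x\subseteq G_x^0$. The image of $N_G(V)\cap G_x^0$ in $\Gamma_x$ is a Borel subgroup, whose unipotent radical is the image of $V\cap G_x$.
\end{enumerate}

\subsection{The universal principal series}

For an abelian group $D$, let $\cX_D=C_c^\infty(G/U,D)$, with $G$ acting by left translation. Each $\lambda\in\Lambda$ defines a $G$-endomorphism $e^\lambda$ by
$$(e^\lambda\phi)(g)=\phi(g\lambda^{-1}).$$
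For a compact open subgroup $K$, the group $\Lambda$ acts freely on $K\bs G/U$ with finitely many orbits. Hence $\cX_\Z^K$ is a free module of finite rank over $\Z[\Lambda]=\bigoplus_\lambda\Z e^\lambda$.

Put $\delta(\lambda)=\prod_{\beta>0}|\beta(\lambda)|^{m_\beta}$ and $\theta_\lambda=\delta(\lambda)^{-1/2}e^\lambda$. We let $W$ act on the ring $\C[\Lambda]$ by $w\theta_\lambda=\theta_{w\lambda}$.

\begin{proposition}[Bernstein]\label{center}
For every $c\in\C[\Lambda]^W$ there is an element $\zeta_c$ of the center of the category of smooth complex representations of $G$ which acts on $\cX_\C$ as $c$.
\end{proposition}

\begin{proof}
The representation $\cX_\C$ is the normalized induction from $P$ of the left regular representation $C_c^\infty(M)$, and the action of $\lambda$ on the latter induces $\theta_\lambda$. Writing $c=\sum c_\lambda\theta_\lambda$, consider the function on the Bernstein variety which takes the value $\sum c_\lambda\omega_\sigma(\lambda)$ at a cuspidal datum $(M,\sigma)$ with central character $\omega_\sigma$, and vanishes on the components attached to non-minimal Levi subgroups. It is well defined and regular, so it comes from a central element \cite[Th\'eor\`eme 2.13]{Ber84}. The assertion follows from the compatibility of the center with parabolic induction \cite[\S 2.4]{BDK86}.
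\end{proof}

\section{The finiteness theorem for large subgroups}

In this section we prove the implication $(3)\Rightarrow(1)$ of Theorem \ref{main}. We first bound the matrix entries of Hecke operators on $\cX_\Z^K$, for any $K$. We then show that, when $K$ is large, the relevant central elements belong to the Hecke ring.

\subsection{An integral model of the Bernstein variety}

For $\lambda\in\Lambda$ define
$$a(\lambda)=\prod_{\beta>0}\max\bigl(1,|\beta(\lambda)|^{-m_\beta}\bigr),\qquad E_\lambda=a(\lambda)e^\lambda.$$
The integer $a(\lambda)$ is a power of $p$. The set $\Lambda^+=\{\lambda\mid a(\lambda)=1\}$ is the intersection of $\Lambda$ with a closed Weyl chamber. It is a monoid which generates $\Lambda$ and meets each $W$-orbit exactly once.

\begin{definition}
We put $A=\bigoplus_{\lambda\in\Lambda}\Z E_\lambda\subseteq\Z[\Lambda]$, and $z_\lambda=\sum_{\mu\in W\lambda}E_\mu$ for $\lambda\in\Lambda^+$.
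\end{definition}

This is the normalization of the Bernstein elements used in \cite{Vig05,Vig14}. See \cite{Zhu20} for its interpretation in terms of the Vinberg monoid.

\begin{lemma}\label{ringA}
$A$ is a $W$-stable subring of $\C[\Lambda]$. The ring $A^W$ is finitely generated, and $A$ is a finite $A^W$-module. For $\lambda\in\Lambda^+$ we have $z_\lambda\in A^W$ and
$$z_\lambda\equiv e^\lambda \pmod{p\Z[\Lambda]}.$$
\end{lemma}

\begin{proof}
The integer $a(\lambda\mu)$ divides $a(\lambda)a(\mu)$, with equality when $\lambda$ and $\mu$ lie in a common closed chamber. Thus $A$ is a ring, and it is finitely generated by Gordan's lemma. We have $E_\lambda=a(\lambda)\delta(\lambda)^{1/2}\theta_\lambda$, and
$$a(\lambda)\delta(\lambda)^{1/2}=\prod_{\beta>0}\max\bigl(|\beta(\lambda)|,|\beta(\lambda)|^{-1}\bigr)^{m_\beta/2}$$
is $W$-invariant. Therefore $wE_\lambda=E_{w\lambda}$. The assertions on $A^W$ are Noether's theorem on invariants of finite groups. Finally, $p$ divides $a(\mu)$ for every $\mu\neq\lambda$ in $W\lambda$.
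\end{proof}

Let $K$ be any compact open subgroup. Choose representatives $g_1,\ldots,g_n$ for $K\bs G/U\Lambda$. The characteristic functions $\phi_i$ of the sets $Kg_iU$ form a $\Z[\Lambda]$-basis of $\cX_\Z^K$. The next estimate is of the same kind as those used for the Satake transform in \cite{Her11,HV15} and for integral Hecke modules in \cite{Dat09b}.

\begin{proposition}\label{entries}
There is an integer $m\geq0$ such that the matrix of every element of $\cH_\Z(G,K)$ in the basis $(\phi_i)$ has entries in $p^{-m}A$.
\end{proposition}

\begin{proof}
The coefficient of $e^\lambda\phi_i$ in $T_g\phi_j$ is $(T_g\phi_j)(g_i\lambda)$. It is the cardinality of
$$Y=\bigl(KgK\cap g_iU\lambda g_j^{-1}K\bigr)/K.$$
Put $U_i=U\cap g_i^{-1}Kg_i$. The map $u\mapsto g_iu\lambda g_j^{-1}K$ identifies $Y$ with a subset of $U/\lambda U_j\lambda^{-1}$ that is stable under left multiplication by $U_i$. The orbit of $u$ has cardinality
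\begin{equation}\label{orbit}
[U_i:U_i\cap u\lambda U_j\lambda^{-1}u^{-1}],
\end{equation}
which is a power of $p$. It is therefore enough to bound \eqref{orbit} from below by $a(\lambda)$ times a positive constant independent of $u$ and $\lambda$.

Order the positive roots $\beta_1,\beta_2,\ldots$ by increasing height. This gives an $M$-stable central series $U=U^1\supset U^2\supset\cdots$ in which $U^t/U^{t+1}$ is the root space of $\beta_t$ \cite[\S 21]{Bor91}. For a compact open subgroup $J\leq U$, let $\mathrm{gr}_tJ$ be the image of $J\cap U^t$ in $U^t/U^{t+1}$. With compatible Haar measures we have $\vol(J)=\prod_t\vol(\mathrm{gr}_tJ)$. Conjugation by $u$ does not change $\mathrm{gr}_tJ$, while conjugation by $\lambda$ multiplies its volume by $|\beta_t(\lambda)|^{m_{\beta_t}}$. Consequently
$$\vol(U_i\cap u\lambda U_j\lambda^{-1}u^{-1})\leq\prod_t\min\Bigl(\vol(\mathrm{gr}_tU_i),\ |\beta_t(\lambda)|^{m_{\beta_t}}\vol(\mathrm{gr}_tU_j)\Bigr).$$
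The right side is at most a constant times $a(\lambda)^{-1}$, as required.
\end{proof}

\subsection{Integrality of central elements}

The hypothesis on $K$ enters through the following lemma.

\begin{lemma}\label{faithful}
Suppose that $\Iu\subseteq K\subseteq G_C$. Let $D$ be an abelian group and $h:K\bs G/K\to D$ a nonzero function with finite support. Then there is $\phi\in\cX_\Z^K$ such that $h\phi\neq0$ in $\cX_D$.
\end{lemma}

\begin{proof}
Choose $x,x'\in C$ such that no root vanishes on $nx'-x$ for any $n\in N$. For a given $x'$, this only requires $x$ to avoid countably many hyperplanes. The function $g\mapsto d(x,gx')$ is $K$-biinvariant, and every double coset meets $N$ by \ref{B3}. We may therefore choose $n\in N$ at which this function attains its maximum on the support of $h$.

Put $y=nx'$, and let $V\in\cU$ be the group whose roots are positive on $y-x$. Put $V'=n^{-1}Vn$. Since $G/V'\cong G/U$ as $G$-spaces, we may take for $\phi$ the characteristic function of $KV'$ in $G/V'$. Then
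\begin{equation}\label{horosum}
(h\phi)(n)=\sum_{g\in VnK/K}h(g).
\end{equation}

Let $v\in V$ satisfy $h(vn)\neq0$, so that $d(x,vy)\leq d(x,y)$. By \ref{B2}, $v$ fixes $y_t=x+t(y-x)$ for some $t>1$. Hence
$$d(x,y_t)\leq d(x,vy)+d(vy,y_t)\leq d(x,y)+d(y,y_t)=d(x,y_t).$$
So $vy$ lies on the geodesic from $x$ to $y_t$, at the same distance from $y_t$ as $y$. It follows that $vy=y$. Thus $n^{-1}vn\in V'\cap G_{x'}=V'_C\subseteq K$, that is, $vnK=nK$. The sum \eqref{horosum} reduces to $h(n)$, which is nonzero.
\end{proof}

\begin{theorem}\label{positive}
Let $K$ be large. There is a ring homomorphism from $A^W$ to the center of $\cH_\Z(G,K)$ such that each $c\in A^W$ acts on $\cX_\Z^K$ as $c$. It makes $\cH_\Z(G,K)$ a finite $A^W$-module.
\end{theorem}

\begin{proof}
After conjugation we may assume $\Iu\subseteq K$. Put $K_1=K\cap G_C$.

For $c\in A^W$, the element $\zeta_c$ of Proposition \ref{center} acts on $C_c^\infty(G)$ and commutes with left and right translations. For every compact open subgroup $J$, it acts on $\cH_\C(G,J)$ as multiplication by the central element $\zeta_c1_J$, and this element acts on $\cX_\C^J$ as $c$.

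By Lemma \ref{faithful} with $D=\C$, the algebra $\cH_\C(G,K_1)$ acts faithfully on $\cX_\C^{K_1}$. Hence $c\mapsto\zeta_c1_{K_1}$ is a unital ring homomorphism. Since $c\in\Z[\Lambda]$, the element $\zeta_c1_{K_1}$ preserves $\cX_\Z^{K_1}$. By Lemma \ref{faithful} with $D=\C/\Z$, it takes integer values. Thus $\cH_\Z(G,K_1)$ is an $A^W$-algebra. By Proposition \ref{entries}, it embeds $A^W$-linearly in a finite sum of copies of $p^{-m}A$. Lemma \ref{ringA} now shows that it is a finite $A^W$-module.

As sets of functions on $G$, we have
$$\cH_\Z(G,K)=\cH_\Z(G,K_1)\cap\cH_\C(G,K).$$
This intersection is stable under the operators $\zeta_c$. It is therefore a finite $A^W$-module, and $c\mapsto\zeta_c1_K$ is the required homomorphism.
\end{proof}

\section{Fields of traces}

We now work in characteristic $p$. We first relate the traces of a simple module to its finitely generated submodules and to the growth of the algebra. We then apply both relations to the generic principal series.

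\subsection{Definition and properties}

Let $H$ be an algebra over a field $k$ and $\Omega\supseteq k$ an algebraically closed field. Let $L$ be a simple $H\otimes_k\Omega$-module of finite dimension over $\Omega$. We write $\overline H$ for the image of $H$ in $\End_\Omega(L)$.

\begin{definition}
The \emph{field of traces} $k(L)$ is the subfield of $\Omega$ generated over $k$ by the elements $\tr_L(h)$, $h\in H$. Its transcendence degree over $k$ is denoted by $\tdim L$.
\end{definition}

When $H$ is finite over a finitely generated center, one should think of $\tdim L$ as the dimension of the closure of the point $L$ in the Lafforgue variety of \cite{Psa22}. The next lemma is our substitute for the finiteness of the projection from that variety.

\begin{lemma}\label{algebraic}
Let $X\subseteq L$ be a nonzero finitely generated $H$-submodule. If $b\in\Omega$ satisfies $bX\subseteq X$, then $b$ is algebraic over $k(L)$.
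\end{lemma}

\begin{proof}
By Burnside's theorem, $\overline H$ contains an $\Omega$-basis $(h_i)$ of $\End_\Omega(L)$. The trace form of a matrix algebra is nondegenerate in every characteristic. Hence the discriminant $\det(\tr_L(h_ih_j))$ is a nonzero element of $k(L)$.

For $h=\sum c_ih_i\in\overline H$, the equations $\tr_L(hh_j)=\sum_ic_i\tr_L(h_ih_j)$ now show that all $c_i$ lie in $k(L)$. So $k(L)\overline H$ is finite dimensional over $k(L)$, and the same is true of $k(L)X$. The scalar $b$ preserves this nonzero space, so it satisfies a nonzero polynomial over $k(L)$.
\end{proof}

\begin{lemma}\label{growth}
Suppose that $\overline H$ is an increasing union of subspaces $\overline H_t$, $t\geq1$, with $\overline H_t\overline H_{t'}\subseteq\overline H_{t+t'}$ and $\dim_k\overline H_t=O(t^e)$. Then $\tdim L\leq e$.
\end{lemma}

\begin{proof}
Since $\overline H$ spans $\End_\Omega(L)$, it is a prime ring satisfying a polynomial identity, and its center $Z$ consists of scalars. Let $Q\subseteq\Omega$ be the fraction field of $Z$. Posner's theorem \cite[Theorem 13.6.5]{MR01} states that $Q\overline H$ is a finite dimensional central simple $Q$-algebra. The surjection $Q\overline H\otimes_Q\Omega\to\End_\Omega(L)$ is therefore an isomorphism, and $\tr_L$ is the reduced trace. Hence $k(L)\subseteq Q$.

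Suppose that $b_1,\ldots,b_l\in Z$ are algebraically independent over $k$, and choose $t_0$ such that they lie in $\overline H_{t_0}$. Their nonconstant monomials of degree at most $n$ are linearly independent and lie in $\overline H_{nt_0}$. This forces $l\leq e$.
\end{proof}

Lemma \ref{growth} is a standard fact on Gelfand--Kirillov dimension. Our use of the two lemmas is close to the comparison of the left and right dimensions of a noetherian bimodule; see \cite[Chapters 5 and 10]{KL00}.

\subsection{The generic principal series}

From now on $k=\F_p$, and $\Omega$ is an algebraic closure of the fraction field of $\F_p[M/M^0]$. Let $\chi:M\to\Omega^\times$ be the tautological character. Let $\Pi$ be the space of locally constant functions $f:G\to\Omega$ such that
$$f(gmu)=\chi(m)^{-1}f(g)\qquad(m\in M,\ u\in U),$$
with $G$ acting by left translation. Since $\chi$ is trivial on compact subgroups, for every compact open subgroup $J$ we have
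\begin{equation}\label{dimension}
\dim_\Omega\Pi^J=|J\bs G/P|.
\end{equation}
This is also the number of $J$-conjugacy classes in $\cV$.

Fix a compact open subgroup $K$ and write $H=\cH_{\F_p}(G,K)$. For $f\in\Pi^K$, we denote by $\langle f\rangle$ the $H\otimes\Omega$-submodule of $\Pi^K$ generated by $f$.

\begin{proposition}\label{lower}
Suppose that $H$ is left noetherian. Let $K'\supseteq K$ be a large compact open subgroup, and let $f\in\Pi^{K'}$ be nonzero. Then every simple quotient $L$ of $\langle f\rangle$ has $\tdim L=r$.
\end{proposition}

\begin{proof}
For $\phi\in\cX_\Z$ invariant under $M^0$ on the right, put
$$f_\phi(g)=\sum_{m\in M/M^0}\chi(m)\phi(gm).$$
The map $\phi\mapsto f_\phi$ is $G$-equivariant, takes values in $\Pi$, and satisfies $f_{e^\lambda\phi}=\chi(\lambda)f_\phi$. The images of the characteristic functions of the sets $K'gM^0U$ span $\Pi^{K'}$. By Theorem \ref{positive} and Lemma \ref{ringA}, the element $z_\lambda\in\cH_\Z(G,K')$ therefore acts on $\Pi^{K'}$ as the scalar $\chi(\lambda)$, for each $\lambda\in\Lambda^+$.

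Consider the $G$-map $\F_p[G/K']\to\Pi$ which sends $1_{K'}$ to $f$. On $K$-invariants it gives a map of $H$-modules
$$\F_p[K\bs G/K']\longrightarrow\Pi^K.$$
The source is a left ideal of $H$, so the image is a noetherian $H$-module. The image contains $\cH_\Z(G,K')f$, and hence all the vectors $\chi(\lambda)f$ with $\lambda\in\Lambda^+$. It follows that
$$X=\sum_{\lambda\in\Lambda^+}\chi(\lambda)Hf\subseteq\langle f\rangle$$
is a finitely generated $H$-module. It is stable under $\chi(\Lambda^+)$, and its image in $L$ is nonzero because it contains the generator $f$. By Lemma \ref{algebraic}, all elements of $\chi(\Lambda^+)$ are algebraic over $\F_p(L)$. They generate a field of transcendence degree $r$, which is that of $\Omega$.
\end{proof}

\subsection{Null vectors}

Let $V\in\cV$, and let $V_0\subseteq V_1$ be compact open subgroups of $V$. For $f\in\Pi^{V_0}$ put
$$\cores_{V_0}^{V_1}f=\sum_{v\in V_1/V_0}vf.$$
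These operators are transitive. Let $\Pi(V_0)\subseteq\Pi^{V_0}$ be the subspace of vectors killed by $\cores_{V_0}^{V_1}$ for some $V_1$, and hence for all bigger $V_1$.

The following computation is the one that underlies the ordinary part of an induced representation \cite{Eme10}.

\begin{lemma}\label{codim}
$\Pi(V_0)$ has codimension at most one in $\Pi^{V_0}$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $V$ has finitely many orbits $O_1,\ldots,O_l$ on the compact space $G/P$. We number them so that $O_1\cup\cdots\cup O_i$ is closed for every $i$. The action on the open orbit $O_l$ is free, and the stabilizer $V_\xi$ of any other point $\xi$ is noncompact.

If $\xi=gP\in O_i$, then $V_\xi$ is a union of compact groups. For $f\in\Pi$, the function $v\mapsto f(vg)$ therefore descends to $V/V_\xi\cong O_i$. We call it the restriction of $f$ to $O_i$. Restriction commutes with the action of $V$.

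Suppose that $f\in\Pi^{V_0}$ vanishes on $O_1\cup\cdots\cup O_{i-1}$. Its restriction to $O_i$ then has compact support, so it is a finite combination of characteristic functions $1_{V_0\eta}$. We have
$$\cores_{V_0}^{V_1}1_{V_0\eta}=[V_1\cap V_\eta:V_0\cap V_\eta]\,1_{V_1\eta}.$$
If $i<l$ and $V_1$ is big enough, each of these indices is a positive power of $p$. Then $\cores_{V_0}^{V_1}f$ vanishes on $O_1\cup\cdots\cup O_i$.

By induction on $i$, every $f\in\Pi^{V_0}$ has an image $\cores_{V_0}^{V_1}f$ with compact support in $O_l\cong V$. After enlarging $V_1$ to contain that support, the image is a multiple of $1_{V_1}$. Given two vectors of $\Pi^{V_0}$, we can use the same $V_1$ for both, so their images are linearly dependent.
\end{proof}

\begin{definition}
A vector $f\in\Pi^K$ is \emph{null} if $f\in\Pi(V\cap K)$ for every $V\in\cV$.
\end{definition}

\begin{lemma}\label{exists}
Let $K'\supseteq K$ be a compact open subgroup. Suppose that some $K'$-conjugacy class in $\cV$ has no member $V$ with $V\cap K'\subseteq K$. Then $\Pi^{K'}$ contains a nonzero null vector.
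\end{lemma}

\begin{proof}
For $f\in\Pi^{K'}$, $V\in\cV$ and $V_1\supseteq V\cap K'$, we have
\begin{equation}\label{index}
\cores_{V\cap K}^{V_1}f=[V\cap K':V\cap K]\,\cores_{V\cap K'}^{V_1}f.
\end{equation}
If $V$ belongs to the given class, the index is divisible by $p$, and \eqref{index} vanishes for every $f$.

For each other class, choose a representative $V$ and impose the condition $f\in\Pi(V\cap K')$. As $f$ is fixed by $K'$, the condition then holds throughout the class. By Lemma \ref{codim}, each class contributes at most one linear condition. By \eqref{dimension}, there are fewer conditions than $\dim\Pi^{K'}$. Any nonzero solution is null by \eqref{index}.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $\Phi\neq\emptyset$, and let $f\in\Pi^K$ be a nonzero null vector. Then every simple quotient $L$ of $\langle f\rangle$ has $\tdim L\leq r-1$.
\end{proposition}

\begin{proof}
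Conjugating $K$ and translating $f$, we may assume that $K\subseteq G_x$ with $x\in\overline C$. Choose $s>0$ with $G_{x,s}\subseteq K$. By \ref{B3}, any $g\in G$ can be written $g=anb$ with $a,b\in G_x$ and $n\in N$. Put $y=n^{-1}x\in\cA$. We claim that there is a constant $c>0$ such that
\begin{equation}\label{walls}
T_gf=0\quad\text{whenever}\quad|\beta(y-x)|\geq c\ \text{ for all }\beta\in\Phi.
\end{equation}

The orbits of $G_{x,s}$ on $KgK/K$ have the form $G_{x,s}a'nbK/K$ with $a'\in G_x$. Since $(a'n)^{-1}G_{x,s}(a'n)=G_{y,s}$, such an orbit contributes to $T_gf$ the vector
\begin{equation}\label{piece}
a'n\sum_{j\in G_{y,s}/(G_{y,s}\cap K_b)}jbf,\qquad\text{where } K_b=bKb^{-1}.
\end{equation}
Let $V\in\cU$ be the group whose roots are positive on $y-x$. By \ref{B4}, both $M_s$ and $\overline V\cap G_{y,s}$ lie in $G_{x,s}=bG_{x,s}b^{-1}\subseteq K_b$. If $c$ is big enough, then $V_1=V\cap G_{y,s}$ contains $V\cap G_x$. In that case
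$$G_{y,s}/(G_{y,s}\cap K_b)=V_1/(V\cap K_b),$$
and the sum in \eqref{piece} is $\cores_{V\cap K_b}^{V_1}(bf)$.

The definition of a null vector, applied to $b^{-1}Vb$, gives $bf\in\Pi(V\cap K_b)$. By \ref{B4}, the sum therefore vanishes once $c$ exceeds a bound that depends only on $V$ and on the coset $bK$. There are finitely many such pairs, and \eqref{walls} follows.

Let $H_t$ be the span of the $T_g$ with $d(x,gx)\leq t$. The triangle inequality gives $H_tH_{t'}\subseteq H_{t+t'}$. In the notation above, $d(x,gx)=d(x,y)$, and $y$ determines $G_xgG_x$, which contains at most $[G_x:K]^2$ double cosets of $K$. By \ref{B1}, the set $Nx$ is a finite union of translates of a lattice of rank $r$. It has $O(t^{r-1})$ points $y$ such that $d(x,y)\leq t$ and $|\beta(y-x)|<c$ for some $\beta$. Hence \eqref{walls} gives
$$\dim_{\F_p}H_tf=O(t^{r-1}).$$

Choose an $\Omega$-basis $h_1f,\ldots,h_lf$ of $\langle f\rangle$, with all $h_i$ in some $H_{t_0}$. The action of $h\in H_t$ on $\langle f\rangle$ is determined by the vectors $hh_if\in H_{t+t_0}f$. So the image of $H_t$ in $\End_\Omega\langle f\rangle$ has dimension $O(t^{r-1})$ over $\F_p$, and the same bound holds for its image in $\End_\Omega(L)$. Lemma \ref{growth} completes the proof.
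\end{proof}

\begin{corollary}\label{saturation}
Suppose that $\cH_{\F_p}(G,K)$ is left noetherian, and let $K'\supseteq K$ be a large compact open subgroup. Then every $K'$-conjugacy class in $\cV$ has a member $V$ with $V\cap K'\subseteq K$.
\end{corollary}

\begin{proof}
This is trivial if $\Phi=\emptyset$. Otherwise, if it failed, Lemma \ref{exists} would give a nonzero null vector in $\Pi^{K'}$. For this vector, Propositions \ref{lower} and \ref{upper} contradict each other.
\end{proof}

\begin{example}\label{pgl}
Let $G=\PGL_2(F)$ and $K'=\PGL_2(\cO)$, and let $K$ be the kernel of reduction modulo $\varpi$. Let $q$ be the cardinality of the residue field, and let $x$ be the vertex of the tree fixed by $K'$. If $gx$ is $n\geq1$ edges away from $x$, then
$$|KgK/K|=q^n,\qquad |KgK'/K'|=q^{n-1}.$$
For the spherical vector $f\in\Pi^{K'}$, each term of $T_gf$ therefore occurs $q$ times, and $T_gf=0$. For $g\in K'$ we have $T_gf=f$. So $\langle f\rangle$ is a line on which $H$ acts independently of $\chi$. The whole one-parameter family of spherical lines has a single trace function.
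\end{example}

\section{Noetherian Hecke rings}

It remains to show that the conclusion of Corollary \ref{saturation} forces $K$ to be large. We do this first in a finite reductive quotient and then in the pro-$p$ group $\Iu$. The section ends with the applications.

\subsection{Subgroups of finite reductive groups}

Let $\Gamma$ be the group of rational points of a connected reductive group over a finite field of characteristic $p$. For a Borel subgroup $B\leq\Gamma$, its unipotent radical $R_B$ is a Sylow $p$-subgroup of $\Gamma$ with normalizer $B$. The following is a form of a lemma of Tits, see \cite{Sei73}.

\begin{lemma}\label{tits}
Let $\Delta\leq\Gamma$, and suppose that the set $\mathfrak B$ of Borel subgroups $B$ with $R_B\subseteq\Delta$ is nonempty. Then the members of $\mathfrak B$ generate a parabolic subgroup $Q$, and $\mathfrak B$ is the set of all Borel subgroups contained in $Q$. Moreover, $Q\subseteq\Delta B$ for every $B\in\mathfrak B$.
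\end{lemma}

\begin{proof}
Let $\Delta^+\subseteq\Delta$ be generated by the groups $R_{B'}$ with $B'\in\mathfrak B$, and fix $B\in\mathfrak B$. For each $B'\in\mathfrak B$ there is a maximal torus $T\subseteq B\cap B'$ with $B=TR_B$. The group generated by $R_B$ and $R_{B'}$ is normalized by $T$, and hence by $B$. Therefore $B$ normalizes $\Delta^+$.

It follows that $Q=\Delta^+B$ is a subgroup containing $B$, so it is parabolic. The normal subgroup $\Delta^+$ of $Q$ contains one Sylow $p$-subgroup of $Q$, and thus all of them. So every Borel subgroup in $Q$ belongs to $\mathfrak B$. Conversely, if $B'\in\mathfrak B$, then $R_{B'}\subseteq Q$ is $Q$-conjugate to $R_B$, whence $B'\subseteq Q$. Finally, $Q=\Delta^+B$ is generated by the members of $\mathfrak B$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{negative}
If $\cH_{\F_p}(G,K)$ is left noetherian, then $K$ is large.
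\end{proposition}

\begin{proof}
By \ref{B1}, $K$ stabilizes some facet of $\cB$. Choose such a facet of maximal dimension. The group $K$ fixes a point $x$ in it, for instance the barycenter of an orbit. After conjugating $K$ we may assume $x\in\overline C$.

Call $V\in\cV$ \emph{good} if $V\cap G_x\subseteq K$. This property is preserved under conjugation by $K$. The group $K'=KG_x^0$ is large, and $V\cap K'=V\cap G_x$ by \ref{B5}. Corollary \ref{saturation} thus shows that every $V\in\cV$ has a good $G_x^0$-conjugate.

Let $\Delta$ be the image of $K\cap G_x^0$ in $\Gamma_x$. Since good groups exist, $\Delta$ contains the unipotent radical of a Borel subgroup. The parabolic subgroup $Q$ given by Lemma \ref{tits} is normalized by $K$, because $\Delta$ is. By \ref{B5}, it corresponds to a $K$-stable facet having $x$ in its closure. Our choice of facet forces $Q=\Gamma_x$. Hence $\Gamma_x=\Delta B$ for every Borel subgroup $B$. Using \ref{B5} once more, we obtain
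$$G_x^0=(K\cap G_x^0)\cdot G_x^+\cdot\bigl(N_G(V)\cap G_x^0\bigr)\qquad\text{for all }V\in\cV.$$
Consequently every $V\in\cV$ has a good $G_x^+$-conjugate.

Now let $V\in\cU$. We have $G_x^+\subseteq G_C=\Iu M^0$, and $M^0$ normalizes $V$. So $iVi^{-1}$ is good for some $i\in\Iu$. In particular,
$$iV_Ci^{-1}\subseteq K\cap\Iu.$$
Suppose that $K\cap\Iu\neq\Iu$. Then $K\cap\Iu$ lies in a maximal proper open subgroup of $\Iu$, which is normal because $\Iu$ is pro-$p$. This subgroup contains $V_C$ for every $V\in\cU$. That is impossible, since the groups $V_C$ generate $\Iu$ topologically. Hence $\Iu\subseteq K$.
\end{proof}

We can now assemble the proof of the theorem stated in the introduction.

\mainthm*

\begin{proof}
Suppose that $K$ is large. By Theorem \ref{positive}, $\cH_R(G,K)$ is finite over the central image of $A^W\otimes R$. The latter is a finitely generated $R$-algebra, hence noetherian. So the center of $\cH_R(G,K)$ is also finite over it, and (1) holds.

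Condition (1) implies (2) by the Hilbert basis theorem.

Assume (2). Choose a maximal ideal of $R$ containing $p$, with residue field $\kappa$. The quotient $\cH_\kappa(G,K)=\cH_{\F_p}(G,K)\otimes_{\F_p}\kappa$ is left noetherian. By faithful flatness, so is $\cH_{\F_p}(G,K)$. Proposition \ref{negative} gives (3).
\end{proof}

\subsection{Applications}

Suppose that $\bG$ is split, semisimple and simply connected. The identity
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&0\\\frac{t}{1+t}&1\end{pmatrix}\begin{pmatrix}1+t&0\\0&\frac1{1+t}\end{pmatrix}\begin{pmatrix}1&\frac1{1+t}\\0&1\end{pmatrix},\qquad t\in\varpi\cO,$$
shows that $\Iu$ contains $\beta^\vee(1+\varpi\cO)$ for every root $\beta$. The coroots generate $X_*(S)$, so $\Iu$ is a pro-$p$ Iwahori subgroup, as asserted in the introduction. In particular, the pro-$p$ Iwahori subgroups are the only open pro-$p$ subgroups of such a group with a noetherian Hecke ring.

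\congr*

\begin{proof}
(1) We have $K\subseteq G_y^+$ for a point $y$ which lies in no alcove. Suppose that $K$ is large. After conjugation we may assume $\Iu\subseteq K$. Conjugating further by an element of $\Iu$, we may also assume $y\in\cA$, by \ref{B3}. Then $\Iu$ fixes a neighborhood of $y$ in $\cA$. Its fixed locus in $\cA$ is $\overline C$, so $y\in C$, a contradiction. Theorem \ref{main} now applies. A point $y$ lying in no alcove exists whenever $\Phi\neq\emptyset$, that is, whenever $G$ is not compact modulo its center.

(2) Since $K$ is normal in $\bG(\cO)$, we have $T_{kgk'}=T_kT_gT_{k'}$ for $k,k'\in\bG(\cO)$. For $\lambda,\mu\in\Lambda^+$, the Iwahori decomposition of $K$ gives $K\lambda K\mu K=K\lambda\mu K$ and $|K\lambda K/K|=\delta(\lambda)$, so that $T_\lambda T_\mu=T_{\lambda\mu}$. By the Cartan decomposition, $\cH_R(G,K)$ is therefore a finitely generated $R$-algebra. If it were finite over its center, the center would be finitely generated by the Artin--Tate lemma. The algebra would then be noetherian, contrary to (1).

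(3) For $\GL_d$ and the standard alcove, $\Iu$ is the pro-$p$ Iwahori subgroup of $\SL_d(F)$, which is a Sylow pro-$p$ subgroup of $\SL_d(\cO)$. If the index is prime to $p$, then $K$ contains a conjugate of it. Conversely, suppose that $K\supseteq g\Iu g^{-1}$. Conjugation by $g$ preserves the Haar measure of $\SL_d(F)$, so the index divides $[\SL_d(\cO):\Iu]$, which is prime to $p$.
\end{proof}

We close with an example in which the failure can be checked by hand.

\begin{example}\label{nonfg}
Let $G=\PGL_2(F)$ and $K'=\PGL_2(\cO)$, and let $K_1$ be the kernel of reduction modulo $\varpi$. Let $K\leq K'$ be the preimage of a nonsplit torus of $\PGL_2(\F_q)$. This torus has order $q+1$ and permutes the neighbors of the vertex $x$ fixed by $K'$ simply transitively.

The group $K$ is transitive on each sphere of vertices centered at $x$. Thus $\Z[K\bs G/K']$ is the spherical Hecke ring $\Z[T]$, in which the characteristic function $S_n$ of the sphere of radius $n$ is a monic polynomial of degree $n$. The left action of $\cH_\Z(G,K)$ commutes with the right action of $\Z[T]$, and so defines a ring homomorphism $\cH_\Z(G,K)\to\Z[T]$.

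Suppose that $gx$ is $n\geq1$ edges away from $x$. An element of $K\cap gKg^{-1}$ fixes a neighbor of $x$ and a neighbor of $gx$, so it lies in $K_1\cap gK_1g^{-1}$. By Example \ref{pgl}, we get $|KgK/K|=(q+1)q^n$, whereas the sphere has $(q+1)q^{n-1}$ vertices. Hence $T_g$ maps to $qS_n$. For $g\in K'$, it maps to $1$.

The image of the Hecke ring is therefore
$$\Z+q\Z[T].$$
Its ideal $\mathfrak a=q\Z[T]$ has finite index, while $\mathfrak a/\mathfrak a^2$ is infinite. So this commutative ring is not noetherian, and hence not finitely generated. It follows that $\cH_\Z(G,K)$ is not finitely generated as a ring.
\end{example}

\end{document}
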